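\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\Z{{\mathbb Z}}
\def\N{{\mathbb N}}
\def\R{{\mathbb R}}
\def\A{{\mathbb A}}
\def\I{{\mathbb I}}
\def\Gm{{\mathbb G}_m}
\def\cF{{\mathcal F}}
\def\cE{{\mathcal E}}
\def\cO{{\mathcal O}}
\def\cP{{\mathcal P}}
\def\fa{{\mathfrak a}}
\def\fp{{\mathfrak p}}
\def\fq{{\mathfrak q}}
\DeclareMathOperator{\Kdim}{Kdim}
\DeclareMathOperator{\Spec}{Spec}

\title[Noetherian properties on toric varieties]
{Noetherian properties of rings of differential operators on arbitrary
toric varieties and on toric singularities}
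\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine when the ring of global differential operators on a toric
variety, not assumed normal or affine, is right or left Noetherian.
It is right Noetherian exactly when any two limits of one-parameter
subgroups that lie in one orbit differ by a torsion element of the torus.
This is automatic if the variety has an invariant affine open cover.
It is left Noetherian exactly when a convexity condition holds in addition.
On whichever side it is Noetherian, it remains so after tensoring with any
Noetherian algebra, and its Krull dimension is the dimension of the variety.
We then dispense with the torus action, and settle both Noetherian
properties for affine varieties with toric singularities and for complete
and analytic toric local rings.
\end{abstract}

\maketitle

\section{Introduction}

We work over an algebraically closed field $K$ of characteristic zero, and
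write $D(X)$ for Grothendieck's ring \cite{EGA} of global differential
operators on a $K$-scheme $X$. A {\it toric variety} is an irreducible
separated variety $X$ containing a torus $T$ as an open subset, such that
the action of $T$ on itself extends to $X$. We do not require $X$ to be
normal, affine, or covered by $T$-stable affine open sets. We decide, for
every such $X$, whether $D(X)$ is right Noetherian and whether it is left
Noetherian.

The ring $D(X)$ is Noetherian of Krull dimension $\dim X$ when $X$ is
smooth and affine \cite[Chapter 15]{MR}, and it is Noetherian for
irreducible affine curves by Muhasky \cite{Muhasky} and Smith--Stafford
\cite{SS}. For the cubic cone it is not \cite{BGG}. Normal toric varieties
were treated by Jones \cite{Jones} and Musson \cite{Musson}. There $D(X)$
is a quotient of a ring of invariants in a Weyl algebra, and
Musson--Van den Bergh \cite{MV} developed the dimension theory of such
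quotients. Beyond the normal case, earlier work concerns affine semigroup
algebras. Saito--Traves \cite{STr} proved the Noetherian property for scored
semigroups. Saito--Takahashi \cite{ST}, whose paper is our starting point,
proved the right Noetherian property for all affine semigroups with
strongly convex cone. For the left Noetherian property they gave
sufficient conditions and a necessary condition, and conjectured a
criterion. Saito \cite{Saito} later studied the Krull dimension of
$\Z^d$-graded modules over these rings.

To state our results, call $x\in X$ a {\it limit point} if
$x=\lim_{z\to0}\lambda(z)$ for a one-parameter subgroup $\lambda$ of $T$.
Consider the condition
\begin{equation}\tag{R}\label{R}
\parbox{0.8\textwidth}{any two limit points in the same $T$-orbit differ
by an element of finite order of $T$.}
\end{equation}
We prove that {\it $D(X)$ is right Noetherian if and only if \eqref{R}
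holds} (Theorem \ref{thm:right}). The condition holds whenever $X$ is
covered by $T$-stable affine open sets, so in particular for the projective
toric variety of any finite set of lattice points. It can fail for
surfaces (Example \ref{ex:twist}). Under \eqref{R} we obtain two further
conclusions, which strengthen the theorem of \cite{ST} already for affine
$X$: the ring $B\otimes_KD(X)$ is right Noetherian for every right
Noetherian $K$-algebra $B$, and the (ungraded) Krull dimension of $D(X)$
equals $\dim X$.

For the left side, we attach to $X$ finitely many {\it holes}
$(L,\gamma)$. Here $L$ is an affine space of weights and $\gamma$ is a cone
of linear forms. Each $L$ also determines a finite set $\cP(L)$ of linear
forms; see Section \ref{sec:holes}. Consider the condition
\begin{equation}\tag{L}\label{L}
\parbox{0.8\textwidth}{for every hole $(L,\gamma)$, the cone generated by
$\cP(L)$ meets the relative interior of $\gamma$.}
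\end{equation}
We prove that {\it $D(X)$ is left Noetherian if and only if \eqref{R} and
\eqref{L} hold}, with the same two further conclusions (Theorem
\ref{thm:left}). For affine $X$ this specializes to the criterion predicted
in \cite{ST} (Remark \ref{rem:affine}). Neither theorem reduces to a
statement about affine open sets: $D(X)$ can be non-Noetherian although
$X$ is locally a nodal curve times $\Gm$, and it can be Noetherian although
the ring of an invariant affine chart is not (Examples \ref{ex:twist} and
\ref{ex:chart}).

Next we remove the torus action. We show that each Noetherian property of
$D$ is local for the \'etale topology on affine schemes of finite type
(Proposition \ref{prop:etale}). It follows that {\it $D(X)$ is right
Noetherian, of Krull dimension $\dim X$, for every affine $X$ with possibly
non-normal toric singularities}, and that it is left Noetherian exactly
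when the local models satisfy \eqref{L} (Theorem \ref{thm:sing}). Using
noncommutative coefficients $B$, we settle both Noetherian properties for
complete and analytic local rings too (Theorem \ref{thm:formal}).

Our method is to pass to the subring of $D(X)$ formed by the degrees
divisible by a large integer. This subring lies between two explicit
algebras, built from the first Weyl algebra $W_1$ and the single idealizer
$K+xW_1$. The construction of these algebras imitates Musson's \cite{Musson}.
The analysis of the idealizer goes back to Robson \cite{Robson}, whose work
was applied to differential operators in \cite{SS,ST}. Our holes generalize
the standard expression of \cite{STr,ST}, and our obstruction on the left
is modelled on \cite[Theorem 7.8]{ST}. We do not use the Noetherian results
of \cite{STr,ST}.

Section \ref{sec:rings} describes $D(X)$ as a graded ring. Section
\ref{sec:model} constructs the explicit algebras, and Section
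\ref{sec:holes} compares them with $D(X)$. Sections \ref{sec:right} and
\ref{sec:left} contain the right and the left criterion. Section
\ref{sec:sing} deals with toric singularities.

\section{Rings of Differential Operators}\label{sec:rings}

This section collects the ring theory we need and computes the graded
pieces of $D(X)$.

Algebras and unadorned tensor products are over $K$. Following \cite{ASZ},
an algebra $\Lambda$ is {\it universally right Noetherian} if
$B\otimes\Lambda$ is right Noetherian for every right Noetherian algebra
$B$. We write $\Kdim$ for the Gabriel--Rentschler Krull dimension, taken on
the right unless stated otherwise. We use the following facts from
\cite[Chapters 1, 2 and 6]{MR}. The Weyl algebra $W_n$ is universally right
Noetherian, and $\Kdim W_n=n$. Ore localization preserves the Noetherian
property and does not raise $\Kdim$. Factoring out a regular central element
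lowers a finite $\Kdim$ by at least one. These facts and the next lemma
have left-hand versions.

\begin{lemma}\label{lem:transfer}
Let $C\subseteq\Lambda$ and $B$ be algebras.
\begin{enumerate}
\item[{\rm (1)}] Suppose that the left $C$-module $\Lambda$ is faithfully
flat, or has the submodule $C$ as a direct summand. If $B\otimes\Lambda$ is
right Noetherian, then so is $B\otimes C$, and
$\Kdim B\otimes C\leq\Kdim B\otimes\Lambda$.
\item[{\rm (2)}] Suppose that the right $C$-module $\Lambda$ embeds in
$C^k$ for some $k$. If $B\otimes C$ is right Noetherian, then so is
$B\otimes\Lambda$, and $\Kdim B\otimes\Lambda\leq\Kdim B\otimes C$.
\end{enumerate}
\end{lemma}

\begin{proof}
The hypotheses pass to $B\otimes C\subseteq B\otimes\Lambda$. In (1), every
right ideal of $B\otimes C$ is the contraction of its extension. In (2),
the right ideals of $B\otimes\Lambda$ are submodules of $(B\otimes C)^k$.
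\end{proof}

Part (1) applies when $\Lambda$ is graded by a group and $C$ is the sum of
the components indexed by a subgroup.

Let $X$ be a toric variety with torus $T=\Spec K[\Z^d]$, and put $D=D(X)$.
With $s_j=t_j\partial_j$ and $K[s]=K[s_1,\dots,s_d]$, we have
$$
D\subseteq D(T)=\bigoplus_{c\in\Z^d}K[s]t^c,\qquad t^cf(s)=f(s-c)t^c,
$$
and $f(s)$ multiplies the function $t^b$ by $f(b)$.

By Alper--Hall--Rydh \cite[Section 4]{AHR}, every closed point of a variety
with a $T$-action has an affine $T$-equivariant \'etale neighbourhood.
(Brion \cite{Brion} had proved this for seminormal quasi-projective
varieties.) Taking a finite disjoint union, we fix an equivariant \'etale
surjection
$$
\pi:U=\Spec R\longrightarrow X .
$$
If $X$ is covered by finitely many $T$-stable affine open sets, we may take
their disjoint union for $U$. If $X$ is affine, we take $U=X$.

The scheme $U$ is reduced, and its dense open subset
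$\pi^{-1}(T)\simeq T\times\pi^{-1}(1)$ consists of $r$ copies of $T$, say.
Hence $R$ is a finitely generated graded subalgebra of $G:=K[\Z^d]^r$.
We write a homogeneous element of $G$ as $y=(y_1,\dots,y_r)t^{\deg y}$ with
$y_i\in K$, and identify $t^c$ with $(1,\dots,1)t^c$. For $c\in\Z^d$ put
$$
\Omega(c):=\{\deg y\,:\,y\in G\setminus R\text{ homogeneous},\
t^{-c}y\in R\},
$$
and let $Z(c)$ be its Zariski closure in $K^d$. We write
$\I(V)\subseteq K[s]$ for the vanishing ideal of $V\subseteq K^d$. For
affine $X$ the next formula is well known; see \cite[Proposition 2.1]{ST}.

\begin{proposition}\label{prop:graded}
$D=\bigoplus_{c\in\Z^d}D_c$, where $D_c=\I(Z(c))\,t^c$.
\end{proposition}

\begin{proof}
Let $P\in D(T)$ act on $G$ componentwise. If $P\in D$, its \'etale
pull-back to $U$ shows that $P(R)\subseteq R$. Conversely, if
$P(R)\subseteq R$, then $P$ acts on the sheaf $\cO_U$. For a local section
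$\varphi$ of $\cO_X$, the rational function $P(\varphi)$ then has regular
pull-back, and is regular by faithful flatness. Thus $D$ is the stabilizer
of $R$, and so it is graded. Finally, if $y$ is homogeneous and
$t^{-c}y\in R$, then $f(s)t^c$ sends $t^{-c}y$ to $f(\deg y)y$.
\end{proof}

\section{Idealizers and Model Algebras}\label{sec:model}

In this section we construct a family of universally Noetherian subalgebras
of $D(T)$. Write $W_1=K\langle x,\partial\rangle$ and $E:=K+xW_1$.

\begin{lemma}\label{lem:E}
If $B$ is a right Noetherian algebra, then $B\otimes E$ is right
Noetherian, and $\Kdim B\otimes E\leq\Kdim B\otimes W_1$.
\end{lemma}

\begin{proof}
Put $\Lambda=B\otimes W_1$ and $\Lambda'=B\otimes E=B+x\Lambda$. We show
that every finitely generated right $\Lambda$-module $V$ is Noetherian over
$\Lambda'$, with $\Kdim V_{\Lambda'}\leq\Kdim V_\Lambda$. The lemma follows
from the case $V=\Lambda\supseteq\Lambda'$.

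The set $V^x=\{m\in V:mx=0\}$ is a $\Lambda'$-submodule. For $m\in V^x$ we
have $m\partial^kx=km\partial^{k-1}$. Hence a $B$-submodule
$V'\subseteq V^x$ satisfies $V'\Lambda=\bigoplus_kV'\partial^k$ and
$V'\Lambda\cap V^x=V'$. So $V^x$ is Noetherian over $\Lambda'$, of Krull
dimension at most $\Kdim V_\Lambda$. On the other hand, a
$\Lambda'$-submodule $V'\not\subseteq V^x$ contains the nonzero
$\Lambda$-submodule $V'x\Lambda$.

By Noetherian induction we may assume that all proper quotients of
$V_\Lambda$ are Noetherian over $\Lambda'$. An ascending chain of
$\Lambda'$-submodules either stays in $V^x$ or eventually contains a fixed
nonzero $\Lambda$-submodule. In both cases it stops.

For the inequality we use induction on $\alpha=\Kdim V_\Lambda$. By taking
a critical composition series, we may assume that $V_\Lambda$ is
$\alpha$-critical. Let $V_1\supseteq V_2\supseteq\cdots$ be
$\Lambda'$-submodules. If some $V_i$ lies in $V^x$, then almost all factors
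have dimension less than $\alpha$. Otherwise $V_i/V_{i+1}$ is a subquotient
of the proper quotient $V/V_{i+1}x\Lambda$, and has dimension less than
$\alpha$ by induction.
\end{proof}

Put $\theta=x\partial$. For $m\leq0$, the components of degree $-m$ of
$W_1$ and $E$ are both $K[\theta]x^{-m}$. For $m>0$ they are, respectively,
\begin{equation}\label{eq:pieces}
K[\theta](\theta+1)\cdots(\theta+m)x^{-m},\qquad
K[\theta]\,\theta(\theta+1)\cdots(\theta+m)x^{-m}.
\end{equation}
So the anti-automorphism $x\mapsto x$, $\theta\mapsto-\theta$ of $D(\Gm)$
preserves $E$. As $W_1$ too is isomorphic to its opposite, Lemma
\ref{lem:E} also holds on the left.

Let $N$ be a positive integer and $\Xi$ a finite set. For $\xi\in\Xi$, let
$F_\xi:\Z^d\to\Z$ be a nonzero linear form, let $g_\xi\in\Z$, and put
$u_\xi=(F_\xi(s)-g_\xi)/N$. For $J\subseteq\Xi$ and $v\in\Z^d$ define
\begin{gather*}
q_{J,v}:=\prod_{\xi\in\Xi,\ F_\xi(v)>0}(u_\xi+1)\cdots(u_\xi+F_\xi(v))
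\prod_{\xi\in J,\ F_\xi(v)>0}u_\xi,\\
C_J:=\bigoplus_{v\in\Z^d}K[s]\,q_{J,v}\,t^{-Nv}.
\end{gather*}

\begin{proposition}\label{prop:model}
$C_J$ is a subalgebra of $D(T)$. On each side, it is universally Noetherian
of Krull dimension at most $d$.
\end{proposition}

\begin{proof}
Let $n=|\Xi|$. Let $E_\xi$ be a copy of $E$ if $\xi\in J$, and of $W_1$
otherwise, with variables $x_\xi,\theta_\xi$. Put
$$
\cE=\Bigl(\bigoplus_vK[s]t^{Nv}\Bigr)\otimes\bigotimes_{\xi\in\Xi}E_\xi .
$$
The first factor is isomorphic to $D(T)$, a localization of $W_d$. Applying
Lemma \ref{lem:E} to one factor at a time, we find that $\cE$ is
universally Noetherian of Krull dimension at most $d+n$, on each side. By
Lemma \ref{lem:transfer}(1), the same holds for the subalgebra $\cE'$
formed by the $\Z^d\times\Z^\Xi$-degrees of the monomials
$t^{-Nv}\prod_\xi x_\xi^{-F_\xi(v)}$, $v\in\Z^d$.

Conjugation by such a monomial adds $F_\xi(v)$ to both $\theta_\xi$ and
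$u_\xi$. So the $n$ elements $\theta_\xi-u_\xi$ are central in $\cE'$. They
form a regular sequence, since by \eqref{eq:pieces} each component of
$\cE'$ is free of rank one over $K[s,\theta]$. Again by \eqref{eq:pieces},
the substitution $\theta_\xi\mapsto u_\xi$, $x_\xi\mapsto1$ identifies the
quotient by these elements with $C_J$.
\end{proof}

\section{Holes and Limit Points}\label{sec:holes}

In this section we define the holes, translate \eqref{R} into a property of
$R$, and compute $Z(c)$ for sufficiently divisible $c$.

The image of $R$ in the $i$th factor of $G$ is $K[S_i]$, for an affine
semigroup $S_i$ that generates $\Z^d$. The varieties $U_i=\Spec K[S_i]$ are
the irreducible components of $U$. Let $\cF_i$ be the set of primitive
integral support functions of the facets of $\R_{\geq0}S_i$, taken
nonnegative on $S_i$. We also view them as linear forms on $K^d$. Put
$$
\cF:=\bigcup_i\cF_i,\qquad
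\Gamma_F:=\bigcup_{i:\,F\in\cF_i}F(S_i)\quad(F\in\cF).
$$
Each $\Gamma_F$ is a cofinite subset of $\N$. The normalization
$\tilde R\subseteq G$ of $R$ is spanned by the homogeneous $y$ such that
$F(\deg y)\geq0$ whenever $y_i\neq0$ and $F\in\cF_i$.

The ring $R$ has finitely many graded primes. For such a prime $\fp$, put
$I(\fp)=\{i:V(\fp)\subseteq U_i\}$, and let $\tau(\fp)$ be the cone
generated by the degrees of the homogeneous elements of $R\setminus\fp$.
For each $i\in I(\fp)$, this cone is a face of $\R_{\geq0}S_i$, and a
homogeneous $z\in R$ lies outside $\fp$ if and only if $z_i\neq0$ and
$\deg z\in\tau(\fp)$. Fix a homogeneous $z_\fp\in R\setminus\fp$ which
vanishes on the $U_i$ with $i\notin I(\fp)$, and whose degree is in the
relative interior of $\tau(\fp)$. Define a subring of $G$ by
$$
R_{[\fp]}:=\{y\in G: zy\in R\text{ for some homogeneous }
z\in R\setminus\fp\}.
$$

A {\it minimal pair} $(y,\fp)$ consists of a homogeneous
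$y\in\tilde R\setminus R$ and a minimal prime $\fp$ over the graded ideal
$(R:y)$. In other words, $\fp$ is minimal among the graded primes with
$y\notin R_{[\fp]}$. Put
$$
\Phi(y,\fp):=\{F\in\cF_i\,:\,i\in I(\fp),\ y_i\neq0,\ F(\tau(\fp))=0\}.
$$
The {\it hole} of $(y,\fp)$ is the pair $(L,\gamma)$, where
$$
L=\deg y+K\tau(\fp),\qquad\gamma=\R_{\geq0}\Phi(y,\fp).
$$
Since $z_\fp y\neq0$, some $i\in I(\fp)$ has $y_i\neq0$. Hence the common
zero set of $\Phi(y,\fp)$ is $K\tau(\fp)$. Also $L\neq K^d$, because $R$
and $\tilde R$ agree at the minimal primes of $R$.

For a hole $(L,\gamma)$, let $\cP(L)$ be the set of those $F\in\cF$ that
take a constant value $k$ on $L$ such that
$$
k\notin\Gamma_F\quad\text{or}\quad(F^{-1}(k),\R_{\geq0}F)\text{ is a hole}.
$$
This completes the definition of \eqref{L}; the empty set generates the
cone $\{0\}$. These data depend on $U$, and any choice of $U$ may be used.

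\begin{lemma}\label{lem:finite}
There are only finitely many holes.
\end{lemma}

\begin{proof}
Fix $\fp$, and localize $\tilde R/R$ at the homogeneous elements outside
$\fp$. The $\fp$-power torsion submodule of the result is finitely
generated, and so is killed by a power of $\fp$. Its degrees therefore lie
in finitely many translates of $K\tau(\fp)$. Every minimal pair $(y,\fp)$
gives a nonzero element of this submodule. So there are finitely many $L$,
and there are finitely many $\gamma$ as $\cF$ is finite.
\end{proof}

For $c\in\Z^d$, consider the finite union of hyperplanes
$$
H(c):=\bigcup_{F\in\cF}\ \bigcup_{k\in(\Gamma_F+F(c))\setminus\Gamma_F}
F^{-1}(k).
$$

\begin{lemma}\label{lem:Z}
Let $c\in\Z^d$.
\begin{enumerate}
\item[{\rm (1)}] If $y\in G$ is homogeneous, $y\notin R_{[\fp]}$ and
$t^{-c}y\in R_{[\fp]}$, then $\deg y+K\tau(\fp)\subseteq Z(c)$.
\item[{\rm (2)}] $H(c)\subseteq Z(c)$.
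\item[{\rm (3)}] Each point of $\Omega(c)\setminus H(c)$ equals $\deg y$
for a minimal pair $(y,\fp)$ with $t^{-c}y\in R$.
\end{enumerate}
In particular, $Z(c)$ lies in the union of $H(c)$ and the spaces $L$ of the
holes, and $D_c\neq0$.
\end{lemma}

\begin{proof}
(1) Choose a homogeneous $z'\notin\fp$ with $z't^{-c}y\in R$. Then
$\deg(zz'y)\in\Omega(c)$ for all homogeneous $z\in R\setminus\fp$. These
degrees are Zariski dense in $\deg y+K\tau(\fp)$.

(2) Let $k\in(\Gamma_F+F(c))\setminus\Gamma_F$. There are $i$ with
$F\in\cF_i$ and a homogeneous $w\in R$ with $w_i\neq0$ and
$F(\deg w)=k-F(c)$. Let $\fp$ be the prime of $R$ given by the facet $F=0$
of $\R_{\geq0}S_i$. Since $k\notin\Gamma_F$, we have
$t^cw\notin R_{[\fp]}$. Now apply (1).

(3) Let $y\notin R$ be homogeneous with $t^{-c}y\in R$. If
$y\notin\tilde R$, there are $i$ and $F\in\cF_i$ with $y_i\neq0$ and
$F(\deg y)<0$, so that $\deg y\in H(c)$. If $y\in\tilde R$, take any
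minimal prime over $(R:y)$.
\end{proof}

For $i\in I(\fp)$, let $e_{i,\fp}\in U_i$ be the point at which $t^a$
($a\in S_i$) is $1$ for $a\in\tau(\fp)$ and $0$ otherwise. It lies in the
open orbit of $V(\fp)$. So for $i,j\in I(\fp)$ there is $g\in T$ with
$e_{j,\fp}=ge_{i,\fp}$. Write $g^a$ for the value of $t^a$ at $g$.
Evaluating at the two points gives
\begin{equation}\label{eq:ratio}
w_j=g^{\deg w}w_i\qquad
(w\in R\text{ homogeneous},\ \deg w\in K\tau(\fp)).
\end{equation}

\begin{lemma}\label{lem:R}
Condition \eqref{R} holds if and only if $z_j/z_i$ is a root of unity for
all graded primes $\fp$, all $i,j\in I(\fp)$ and all homogeneous
$z\in R\setminus\fp$. In particular, it holds if $X$ is covered by
$T$-stable affine open sets.
\end{lemma}

\begin{proof}
The limit points of the affine toric variety $U_i$ are exactly the points
$e_{i,\fp}$, and $\pi$ maps them to limit points of $X$. Conversely, let
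$u\in U$ lie over the limit of $\lambda$. Extend $\lambda$ to $\A^1\to X$.
The connected component of $\A^1\times_XU$ through $(0,u)$ is \'etale over
$\A^1$, hence irreducible. Over $\Gm$ it is therefore the graph of
$\lambda$ in one copy of $T$. So $u$ is a limit point of some $U_i$.

Assume \eqref{R}, and let $e_{j,\fp}=ge_{i,\fp}$. There is $g'\in T$ of
finite order such that $g'g$ fixes $\pi(e_{i,\fp})$. As the fibres of $\pi$
are finite, a positive power of $g$ fixes $e_{i,\fp}$. Since
$z(e_{i,\fp})\neq0$, the number $z_j/z_i=g^{\deg z}$ is a root of unity.

Conversely, assume that all the ratios are roots of unity, and let $x$ and
$gx$ be limit points. Choose $u$ over $x$. By the first paragraph,
$u=e_{i,\fp}$ and $gu=e_{j,\fp}$ for some $\fp,i,j$. By \eqref{eq:ratio},
$g^a$ is a root of unity for all $a$ in the lattice generated by the
degrees of $R/\fp$. The roots of unity form a divisible group, so some
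$g'\in T$ of finite order agrees with $g$ on this lattice. Then $g'u=gu$
and $g'x=gx$.

For the last assertion, take for $U$ a disjoint union of open sets of $X$.
Then each $I(\fp)$ has one element.
\end{proof}

{\it For the rest of this section we assume \eqref{R}.} If $z\notin\fp$ is
homogeneous of degree $a$, then some power $z^m$ has equal coefficients at
all $i\in I(\fp)$. So $z_\fp z^m$ is a nonzero scalar multiple of
$z_\fp t^{ma}$, and $t^{\pm ma}\in R_{[\fp]}$. By this and Lemma
\ref{lem:finite}, we can fix positive integers $M$ and $N\geq2M$ such that
\begin{gather}
M+\N\subseteq\Gamma_F\quad\text{for all }F\in\cF,\label{eq:M1}\\
|F(L)|<M\quad\text{if $(L,\gamma)$ is a hole and $F\in\cF$ is constant
on $L$},\label{eq:M2}\\
t^{\pm Nv}\in R_{[\fp]}\quad\text{for all $\fp$ and all }
v\in\Z^d\cap K\tau(\fp).\label{eq:N}
\end{gather}
Call a hole $(L,\gamma)$ {\it active} for $v\in\Z^d$ if all forms in
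$\gamma$ are nonnegative at $v$ and some form in $\gamma$ is positive at
$v$.

\begin{proposition}\label{prop:Z}
$Z(-Nv)$ is the union of $H(-Nv)$ and the spaces $L$ of the holes that are
active for $v$.
\end{proposition}

\begin{proof}
Let $(y,\fp)$ be a minimal pair with $t^{Nv}y\in R$. For
$F\in\Phi(y,\fp)$ we have $F(\deg y)+NF(v)\geq0$ and $F(\deg y)<N$, so
$F(v)\geq0$. If all these $F(v)$ were zero, then $v\in K\tau(\fp)$, and
\eqref{eq:N} would give $y\in R_{[\fp]}$. So the hole of $(y,\fp)$ is
active. By Lemma \ref{lem:Z}(3), this proves one inclusion.

Now let $(y,\fp)$ be a minimal pair whose hole $(L,\gamma)$ is active. By
Lemma \ref{lem:Z}(1) and (2), it suffices to show that
$t^{Nv}y\in R_{[\fp]}$. Suppose not. The forms in $\Phi(y,\fp)$ are
nonnegative at $\deg y+Nv$, so $y'=z_\fp^mt^{Nv}y$ lies in $\tilde R$ for
large $m$. As $y'\notin R_{[\fp]}$, there is a minimal pair $(y',\fp')$
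with $\fp'\subseteq\fp$. Let $(L',\gamma')$ be its hole.

Each $F\in\Phi(y',\fp')$ vanishes on $\tau(\fp')\supseteq\tau(\fp)$, and so
is constant on both $L$ and $L'$. By \eqref{eq:M2},
$$
N|F(v)|=|F(L')-F(L)|<2M\leq N,
$$
whence $F(v)=0$. Thus $v\in K\tau(\fp')$. From \eqref{eq:N} and
$y'\notin R_{[\fp']}$ we get $y\notin R_{[\fp']}$, so $\fp'=\fp$ by
minimality. But then $v\in K\tau(\fp)$, and $(L,\gamma)$ is not active.
\end{proof}

We now choose the data of Section \ref{sec:model}. Put
\begin{align*}
\Xi&:=\{(F,g)\,:\,F\in\cF,\ g\in\Gamma_F,\ g-N\notin\Gamma_F\},\\
J&:=\{(F,g)\in\Xi\,:\,(F^{-1}(g),\R_{\geq0}F)\text{ is a hole}\},
\end{align*}
with $(F_\xi,g_\xi)=\xi$. Let $D^{(N)}:=\bigoplus_vD_{Nv}$.

\begin{corollary}\label{cor:sandwich}
\begin{enumerate}
\item[{\rm (1)}] $H(-Nv)\subseteq V(q_{J,v})\subseteq Z(-Nv)\subseteq
V(q_{\Xi,v})$ for all $v$, and $C_\Xi\subseteq D^{(N)}\subseteq C_J$.
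\item[{\rm (2)}] For a hole $(L,\gamma)$, the polynomial $q_{J,v}$ vanishes
on $L$ if and only if $F(v)>0$ for some $F\in\cP(L)$.
\end{enumerate}
\end{corollary}

\begin{proof}
By \eqref{eq:M1}, $\Gamma_F$ is the disjoint union of the progressions
$g+N\N$ with $(F,g)\in\Xi$, one in each class modulo $N$. So $H(-Nv)$
consists of the hyperplanes $F=g-Nm$ with $(F,g)\in\Xi$ and
$1\leq m\leq F(v)$. Hence, for any $J'\subseteq\Xi$,
\begin{equation}\label{eq:V}
V(q_{J',v})=H(-Nv)\cup\bigcup_{(F,g)\in J',\ F(v)>0}F^{-1}(g).
\end{equation}
The polynomial $q_{J',v}$ is squarefree, since distinct primitive forms
that are positive at $v$ are not proportional.

Suppose that $F(v)>0$ and that $F$ has constant value $k$ on the space $L$
of a hole. If $k\notin\Gamma_F$, then $L\subseteq H(-Nv)$, because
$k+NF(v)>M$. If $k\in\Gamma_F$, then $(F,k)\in\Xi$, because $k-N<0$.
Together with \eqref{eq:V} and the irreducibility of $L$, this gives (2).
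It also shows that $L\subseteq V(q_{\Xi,v})$ for every active hole.
Finally, if $(F,g)\in J$ and $F(v)>0$, then the hole
$(F^{-1}(g),\R_{\geq0}F)$ is active. So (1) follows from Propositions
\ref{prop:Z} and \ref{prop:graded}.
\end{proof}

\section{Right Noetherian Property}\label{sec:right}

In this section $X$ is again an arbitrary toric variety. We first show that
\eqref{R} is needed on both sides.

\begin{proposition}\label{prop:notR}
If \eqref{R} fails, then $D$ is neither right nor left Noetherian.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:R}, there are $\fp$, $i,j\in I(\fp)$ and a homogeneous
$z\notin\fp$ such that $z_j/z_i$ is not a root of unity. Put $c=\deg z$,
and take $g$ as in \eqref{eq:ratio}. Then $g^c$ is not a root of unity; in
particular $c\neq0$.

Let $k\neq0$. If $w\notin\fp$ is homogeneous and $wt^{kc}\in R$, then
\eqref{eq:ratio} for $w$ and for $wt^{kc}$ gives $g^{kc}=1$, which is
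false. So $t^{kc}\notin R_{[\fp]}$, and Lemma \ref{lem:Z}(1) gives
$K\tau(\fp)\subseteq Z(kc)$. Put $\fa=\I(K\tau(\fp))$, and let $m_k\geq1$
be maximal with $D_{kc}\subseteq\fa^{m_k}t^{kc}$.

The $m_k$ are bounded. Indeed, fix $h_0\neq0$ in $K[s]$ vanishing on the
spaces of all holes. By Lemma \ref{lem:Z}, $\I(Z(kc))$ contains the product
of $h_0$ and the equations of the hyperplanes of $H(kc)$. These hyperplanes
have $F(c)\neq0$, so they do not contain $K\tau(\fp)$. Thus $m_k$ is at
most the order of $h_0$ along $K\tau(\fp)$.

Choose $m$ such that $\Sigma=\{k\neq0:m_k=m\}$ is infinite. The ideal $\fa$
is invariant under translation by $c$. So for distinct $k,l\in\Sigma$,
$$
D_{lc}D_{(k-l)c}+D_{(k-l)c}D_{lc}\subseteq\fa^{m+1}t^{kc},
$$
and the right-hand side does not contain $D_{kc}$. Hence in the ring
$\bigoplus_{k\in\Z}D_{kc}$ neither the right nor the left ideal generated
by the $D_{kc}$ with $k\in\Sigma$ is finitely generated. Now apply Lemma
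\ref{lem:transfer}(1).
\end{proof}

\begin{theorem}\label{thm:right}
For a toric variety $X$, the following are equivalent.
\begin{enumerate}
\item[{\rm (1)}] $D(X)$ is right Noetherian.
\item[{\rm (2)}] $D(X)$ is universally right Noetherian.
\item[{\rm (3)}] $X$ satisfies \eqref{R}.
\end{enumerate}
They imply $\Kdim D(X)=\dim X$, and they hold whenever $X$ is covered by
$T$-stable affine open sets.
\end{theorem}

\begin{proof}
Clearly (2) implies (1), and (1) implies (3) by Proposition
\ref{prop:notR}. Assume (3), and put $h=\prod_{\xi\in\Xi}u_\xi$. Since
$q_{\Xi,v}$ divides $hq_{J,v}$, Corollary \ref{cor:sandwich} gives
$$
hD^{(N)}\subseteq C_\Xi\subseteq D^{(N)}.
$$
For each of the $N^d$ cosets $c+N\Z^d$, choose $0\neq P\in D_{-c}$ (Lemma
\ref{lem:Z}). As $D$ is a domain, left multiplication by $hP$ embeds the
right $C_\Xi$-module $\bigoplus_vD_{c+Nv}$ in $C_\Xi$. Lemma
\ref{lem:transfer}(2) and Proposition \ref{prop:model} now give (2) and
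$\Kdim D\leq d$. The reverse inequality is Lemma \ref{lem:transfer}(1) for
$D_0=K[s]$. The last assertion is part of Lemma \ref{lem:R}.
\end{proof}

\begin{example}\label{ex:twist}
For $\zeta\in K^\times$, let $X_\zeta$ be obtained from
${\mathbb P}^1\times\Gm$ by identifying $(0,w)$ with $(\infty,\zeta w)$.
It is a principal $\Gm$-bundle over the nodal cubic, and a toric surface
for $T=\Gm^2$. Its limit points are $(1,1)$, $(\infty,1)$ and
$(0,1)=(\infty,\zeta)$. Hence $D(X_\zeta)$ is right Noetherian if and only
if $\zeta$ is a root of unity, although all the $X_\zeta$ are locally
isomorphic.
\end{example}

\section{Left Noetherian Property}\label{sec:left}

We assume \eqref{R} until Theorem \ref{thm:left}, and keep the notation of
Section \ref{sec:holes}. We use \eqref{L} in the following dual form.

\begin{lemma}\label{lem:dual}
Condition \eqref{L} holds if and only if, whenever a hole $(L,\gamma)$ is
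active for $v\in\Z^d$, some $F\in\cP(L)$ has $F(v)>0$.
\end{lemma}

\begin{proof}
If $(L,\gamma)$ is active for $v$, then every form in the relative interior
of $\gamma$ is positive at $v$. This gives one direction. Suppose that the
polyhedral cone $\R_{\geq0}\cP(L)$ misses the relative interior of
$\gamma$. By \cite[Theorem 20.2]{Rock}, the two cones are separated by a
hyperplane not containing $\gamma$. So there is $v\in\R^d$ at which
$\cP(L)$ is nonpositive, while $\gamma$ is nonnegative and not identically
zero. The inequalities are rational, so we may take $v\in\Z^d$.
\end{proof}

\subsection{Sufficiency of the Condition}

\begin{proposition}\label{prop:suff}
If \eqref{L} holds, then $D$ is universally left Noetherian, of left Krull
dimension $d$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:dual} and Corollary \ref{cor:sandwich}(2), $q_{J,v}$
vanishes on the space of every hole active for $v$. Hence
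$Z(-Nv)=V(q_{J,v})$ by Proposition \ref{prop:Z} and Corollary
\ref{cor:sandwich}(1). That is, $D^{(N)}=C_J$. Right multiplication by a
nonzero element of $D_{-c}$ embeds the left $C_J$-module
$\bigoplus_vD_{c+Nv}$ in $C_J$. We conclude as in Theorem \ref{thm:right}.
\end{proof}

\subsection{Necessity of the Condition}

\begin{proposition}\label{prop:nec}
If \eqref{L} fails, then some cyclic graded left $D$-module contains an
infinite direct sum of nonzero graded submodules.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:dual}, there are $v$ and a hole $(L,\gamma)$, active for
$v$, such that $F(v)\leq0$ for all $F\in\cP(L)$. Fix $v$, and take such a
hole with $\dim L$ maximal. If $L$ were a hyperplane, we would have
$\gamma=\R_{\geq0}F$ with $F(v)>0$, and $F\in\cP(L)$ by definition. So $L$
has codimension at least two. Also $v$ is not parallel to $L$.

Let $k\geq1$. The same holes are active for $kv$ as for $v$. By Corollary
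\ref{cor:sandwich}, $L\not\subseteq H(-kNv)$. No active hole $(L',\gamma')$
has $L'\supsetneq L$, since then $\cP(L')\subseteq\cP(L)$, against
maximality. By Proposition \ref{prop:Z}, $L$ is therefore an irreducible
component of $Z(-kNv)$.

Put $\fa=\I(L)$, $\fq=\I(L+Kv)$ and $I_k=\I(Z(-kNv))$. Then
$0\neq\fq\subseteq\fa$, and $\fq$ is invariant under translation by $v$.
So the component of degree $-kNv$ of $D/D\fq$ is $(I_k/I_k\fq)t^{-kNv}$.
We have
$$
(I_k/I_k\fq)_\fa=(\fa/\fa\fq)_\fa\supseteq(\fq/\fa\fq)_\fa,
$$
and the last module is nonzero by Nakayama's lemma. So $\fa$ is an
associated prime of $I_k/I_k\fq$, and there is a nonzero $m_k\in D/D\fq$ of
degree $-kNv$ with $\fa m_k=0$.

Now $D/D\fq$ is a $(D,K[s])$-bimodule. The element $m_k$, and hence all of
$Dm_k$, is killed on the right by $\I(L+kNv)$. The spaces $L+kNv$ are
disjoint, so these ideals are pairwise comaximal. Hence the sum
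$\sum_kDm_k$ is direct.
\end{proof}

\begin{theorem}\label{thm:left}
For a toric variety $X$, the following are equivalent.
\begin{enumerate}
\item[{\rm (1)}] $D(X)$ is left Noetherian.
\item[{\rm (2)}] $D(X)$ is universally left Noetherian.
\item[{\rm (3)}] $X$ satisfies \eqref{R} and \eqref{L}.
\end{enumerate}
They imply that $D(X)$ is Noetherian of Krull dimension $\dim X$ on both
sides.
\end{theorem}

\begin{proof}
Combine Propositions \ref{prop:notR}, \ref{prop:suff} and \ref{prop:nec}
with Theorem \ref{thm:right}.
\end{proof}

\begin{remark}\label{rem:affine}
The proof of Proposition \ref{prop:nec} shows that holes of codimension one
never violate \eqref{L}. If $X$ satisfies Serre's condition $(S_2)$, then
the associated primes of $\tilde R/R$ have height one, so \eqref{L} holds.

Let $X=\Spec K[\N A]$, with standard expression
$\N A=S_c\setminus\bigcup_i(b_i+\Z(A\cap\tau_i))$ as in \cite{ST}. Here
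$t^b\in R_{[\fp]}$ means $b\in\N A+\Z(A\cap\tau(\fp))$. By
\cite[Lemmas 4.9 and 4.10]{ST}, $\N A+\Z(A\cap\tau)$ consists of the $b$
such that $F_\sigma(b)\in F_\sigma(\N A)$ for all facets
$\sigma\succeq\tau$ and $b\notin b_i+\Z(A\cap\tau_i)$ for all
$\tau_i\succeq\tau$. So the holes of codimension greater than one have
$L=b_i+K\tau_i$ with $\tau_i$ not a facet, and $\gamma$ is the face dual to
$\tau_i$. The set $\cP(L)$ consists of the support functions of the facets
$\tau_j\succ\tau_i$ with $b_i-b_j\in K\tau_j$. Their cone meets the
relative interior of $\gamma$ exactly when these facets intersect in
$\tau_i$. Thus \eqref{L} is condition (4) of \cite[Conjecture 7.9]{ST}.
\end{remark}

\begin{example}\label{ex:chart}
Let $F_1(a)=a_1$, $F_2(a)=a_2$ and $F_3=F_1-F_2$ on $\Z^2$, and put
\begin{align*}
S_1&=\{a\in\N^2:a_2\geq1\}\cup\{(0,0),(4,0),(6,0),(8,0),\dots\},\\
S_2&=\{a\in\Z^2:F_3(a)\in\{0,3,4,5,\dots\}\}.
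\end{align*}
Since $S_1+S_2=\Z^2$, gluing the $U_i=\Spec K[S_i]$ along $T$ gives a
separated toric surface $X$. For both $U_1$ and $X$, the only hole of
codimension two has $L=\{(2,0)\}$ and $\gamma=\R_{\geq0}\{F_1,F_2\}$. For
$U_1$ we find $\cP(L)=\{F_2\}$, so $D(U_1)$ is not left Noetherian. For $X$
we find $\cP(L)=\{F_2,F_3\}$. As $2F_2+F_3=F_1+F_2$, the ring $D(X)$ is
Noetherian on both sides.
\end{example}

\section{Toric Singularities}\label{sec:sing}

In this section we pass to rings that need not carry a torus action. From
now on $R$ is any finitely generated commutative algebra, and we write
$D(R')$ for the $K$-linear differential operators on an algebra $R'$.

Call $R\to R'$ {\it admissible} if it is \'etale, or if it has the form
$K[z]/I\to O/IO$, where $z=(z_1,\dots,z_n)$ and $O$ is the ring of formal
or, for $K={\mathbb C}$, convergent power series. Such a map is flat, each
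element of $D(R)$ extends uniquely to $R'$, and
\begin{equation}\label{eq:base}
D(R')=R'\otimes_RD(R).
\end{equation}
For \'etale maps see \cite[\S\S16--17]{EGA} or \cite{Masson}. In that case
also $D(R')=D(R)\otimes_RR'$, because the modules of principal parts of
$R'$ arise from those of $R$ by base change on either side. For power
series, an operator $O\to R'$ of order at most $k$ is $(z)$-adically
continuous, and so has the form
$\sum_{|\alpha|\leq k}\varphi_\alpha\partial^\alpha$. It factors through
$R'$ if and only if it kills $I$. This is a system of $R$-linear equations
in the $\varphi_\alpha$, and \eqref{eq:base} follows from flatness.

\begin{lemma}\label{lem:ascent}
Let $Q$ be a commutative $R$-algebra and $g_1,\dots,g_n\in Q$, such that
$R\to R':=Q/(g_1,\dots,g_n)$ is admissible. Let $\Lambda\subseteq D(Q)$ be
a subalgebra containing $Q$, an extension of each element of $D(R)$, and
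commuting $R$-linear derivations $\delta_1,\dots,\delta_n$ such that
$(\delta_i(g_j))$ is the identity matrix. Let $\Lambda_0$ be the
centralizer of $g_1,\dots,g_n$ in $\Lambda$. Then
$$
\Lambda=\bigoplus_{\alpha\in\N^n}\Lambda_0\delta^\alpha
=\bigoplus_{\alpha\in\N^n}\delta^\alpha\Lambda_0,
$$
and $D(R')$ is a quotient of the algebra $\Lambda_0/(g_1,\dots,g_n)$.
\end{lemma}

\begin{proof}
The maps $P\mapsto[P,g_i]$ and $P\mapsto P\delta_i$ on $\Lambda$ satisfy
the Weyl relations, and the former are locally nilpotent. By Kashiwara's
lemma (see \cite[\S1.6]{HTT}), $\Lambda$ is freely generated under the
latter by the common kernel of the former. This is the first
decomposition. The second uses $P\mapsto\delta_iP$.

The elements of $\Lambda_0$ preserve the ideal $(g_1,\dots,g_n)$ of $Q$.
So we get a homomorphism $\Lambda_0/(g_1,\dots,g_n)\to D(R')$, whose image
contains $R'$. Let $P\in D(R)$, and write an extension of $P$ as
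$\sum P_\alpha\delta^\alpha$ with $P_\alpha\in\Lambda_0$. The $\delta_i$
kill $R$, so $P_0$ also extends $P$. Hence $P_0$ induces the extension of
$P$ to $R'$, and \eqref{eq:base} gives surjectivity.
\end{proof}

\begin{proposition}\label{prop:etale}
Let $R\to R'$ be \'etale, and let $B$ be an algebra. The following
statements and their left-hand versions hold.
\begin{enumerate}
\item[{\rm (1)}] If $R\to R'$ is faithfully flat and $B\otimes D(R')$ is
right Noetherian, then so is $B\otimes D(R)$, and its Krull dimension is no
greater.
\item[{\rm (2)}] If $B\otimes D(R)$ is right Noetherian, then so is
$B\otimes D(R')$.
\item[{\rm (3)}] If $\Spec R$ is a toric variety and $D(R)$ is right
Noetherian, then $\Kdim D(R')\leq\dim R$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) By the two base change formulas, $D(R')$ is faithfully flat over $D(R)$
on each side. Apply Lemma \ref{lem:transfer}(1).

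(2) By (1), we may replace $\Spec R'$ by the members of a finite affine
open cover. By the local structure of \'etale maps \cite[Tag 00UE]{Stacks},
we may then assume that $R'=Q/(g)$, where $Q=R[z]_f$ and $g'=dg/dz$ is a
unit of $Q$. Apply Lemma \ref{lem:ascent} with $n=1$, $\Lambda=D(Q)$ and
$\delta=(g')^{-1}\partial_z$. The ring $B\otimes\Lambda$ is an Ore
localization of $B\otimes D(R)\otimes W_1$, so it is right Noetherian. By
Lemma \ref{lem:transfer}(1), so are $B\otimes\Lambda_0$ and its quotient
$B\otimes D(R')$.

(3) Make the same reduction. By Theorem \ref{thm:right} (or Theorem
\ref{thm:left} on the left), $D(R[z])=D(R)\otimes W_1$ has Krull dimension
$\dim R+1$. So $\Kdim\Lambda_0\leq\dim R+1$. Finally, $g$ is a nonzero
central element of the domain $\Lambda_0$.
\end{proof}

\begin{lemma}\label{lem:obstruction}
Let $Y=\Spec R$ be an affine toric variety that fails \eqref{L}, and let
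$y$ be a point of its closed orbit. If $R\to R'$ is admissible and $y$ is
in the image of $\Spec R'$, then $D(R')$ is not left Noetherian.
\end{lemma}

\begin{proof}
By \eqref{eq:base}, the functor $D(R')\otimes_{D(R)}-$ is the exact functor
$R'\otimes_R-$. It kills no nonzero graded module, because the support of a
nonzero homogeneous element is closed and $T$-stable, and so contains $y$.
Apply it to the modules of Proposition \ref{prop:nec}.
\end{proof}

Let $X$ be a reduced affine scheme of finite type over $K$. We say that $X$
has {\it toric singularities} if for every closed point $x$ there are
$m\geq0$, an affine toric variety $Y$ and a closed point $y\in Y$ with a
$K$-algebra isomorphism
$$
\hat\cO_{X,x}[[z_1,\dots,z_m]]\simeq\hat\cO_{Y,y}.
$$
Shrinking $Y$, we always assume that the orbit of $y$ is closed, and we
then call $Y$ a {\it local model} at $x$.

\begin{theorem}\label{thm:sing}
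Let $X$ be affine with toric singularities. Then $D(X)$ is universally
right Noetherian, and $\Kdim D(X)=\dim X$. Moreover, for any choice of a
local model at each closed point, the following are equivalent.
\begin{enumerate}
\item[{\rm (1)}] $D(X)$ is left Noetherian.
\item[{\rm (2)}] $D(X)$ is universally left Noetherian, of left Krull
dimension $\dim X$.
\item[{\rm (3)}] All the chosen local models satisfy \eqref{L}.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $Y$ be the model at $x$. By Artin's theorem
\cite[Corollary 2.6]{Artin}, the points $(x,0)\in X\times\A^m$ and $y\in Y$
have a common affine \'etale neighbourhood $V$. The image of $V$ in $X$ is
open, and finitely many such images cover $X$. After multiplying the
corresponding $V$ and $Y$ by affine spaces, we may assume that they share
the same $m$. Composing with translations of $\A^m$, we obtain finitely
many \'etale maps $V\to X\times\A^m$ whose images cover. Each $V$ is
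\'etale over an affine toric variety of dimension at most $\dim X+m$.

By Theorem \ref{thm:right} and Proposition \ref{prop:etale}, each $D(V)$,
and then $D(X\times\A^m)=D(X)\otimes W_m$, is universally right Noetherian
of Krull dimension at most $\dim X+m$. By Lemma \ref{lem:transfer}(1), the
same holds for $D(X)[z_1,\dots,z_m]$. Factoring out the $z_i$, we see that
$D(X)$ is universally right Noetherian with $\Kdim D(X)\leq\dim X$. For the
reverse inequality, localize to a smooth irreducible principal open set of
dimension $\dim X$.

If (3) holds, the same argument with Theorem \ref{thm:left} gives (2).
Clearly (2) implies (1). If (1) holds, then for each $x$ the ring $D(V)$ is
left Noetherian by Proposition \ref{prop:etale}(2), and Lemma
\ref{lem:obstruction} gives (3).
\end{proof}

\begin{theorem}\label{thm:formal}
Let $Y=\Spec R$ be an affine toric variety, and $y$ a closed point of its
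closed orbit. Let $R'$ be the complete local ring of $Y$ at $y$ or, for
$K={\mathbb C}$, the analytic local ring. Then $D(R')$ is right Noetherian.
It is left Noetherian if and only if $Y$ satisfies \eqref{L}.
\end{theorem}

\begin{proof}
Write $R=K[z]/I$ with $y$ at the origin, so that $R'=O/IO$. Apply Lemma
\ref{lem:ascent} with $Q=R\otimes O$, $g_i=1\otimes z_i-z_i\otimes1$ and
$\delta_i=1\otimes\partial_i$. For $\Lambda$ take the image of
$D(R)\otimes B$, where $B=O\langle\partial_1,\dots,\partial_n\rangle$. The
algebra $B$ is Noetherian, being an iterated Ore extension of $O$. By
Theorems \ref{thm:right} and \ref{thm:left}, $\Lambda$ is right Noetherian,
and is left Noetherian under \eqref{L}. These properties pass to
$\Lambda_0$ and to $D(R')$. The converse is Lemma \ref{lem:obstruction}.
\end{proof}

\begin{example}
Let $S$ be a finitely generated cancellative commutative monoid, whose
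group may have torsion. Choose a surjection from some $\Z^e$ onto that
group, with kernel $\Delta$, and let $S'\subseteq\Z^e$ be the preimage of
$S$. Then $\Spec K[S']\to\Spec K[\Delta]$ is a homogeneous fibre bundle
with fibre $\Spec K[S]$, and so is \'etale locally trivial. Hence
$\Spec K[S]$ has toric singularities, and $D(K[S])$ is right Noetherian.

Next let $f$ be a function on any smooth affine variety, whose zero set is
a normal crossing divisor; the multiplicities are arbitrary. Let $X$ be the
cyclic cover $w^n=f$, not normalized. Its singularities are formally those
of the hypersurfaces $w^n=z_1^{a_1}\cdots z_k^{a_k}$, which have the form
$\Spec K[S]$ above. As $X$ satisfies $(S_2)$, each local model satisfies
$(S_2)$ along its closed orbit, and hence everywhere. By Remark
\ref{rem:affine} and Theorem \ref{thm:sing}, $D(X)$ is Noetherian of Krull
dimension $\dim X$ on both sides.
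\end{example}

\begin{thebibliography}{99}

\bibitem{AHR} J. Alper, J. Hall and D. Rydh, {\it A Luna \'etale slice
theorem for algebraic stacks}, Ann. of Math. (2) {\bf 191} (2020),
675--738.

\bibitem{Artin} M. Artin, {\it Algebraic approximation of structures over
complete local rings}, Publ. Math. IH\'ES {\bf 36} (1969), 23--58.

\bibitem{ASZ} M. Artin, L. W. Small and J. J. Zhang, {\it Generic flatness
for strongly Noetherian algebras}, J. Algebra {\bf 221} (1999), 579--610.

\bibitem{BGG} I. N. Bernstein, I. M. Gel'fand and S. I. Gel'fand,
{\it Differential operators on a cubic cone}, Russian Math. Surveys
{\bf 27} (1972), 169--174.

\bibitem{Brion} M. Brion, {\it On linearization of line bundles},
J. Math. Sci. Univ. Tokyo {\bf 22} (2015), 113--147.

\bibitem{EGA} A. Grothendieck, {\it \'El\'ements de g\'eom\'etrie
alg\'ebrique IV, quatri\`eme partie}, Publ. Math. IH\'ES {\bf 32} (1967).

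\bibitem{HTT} R. Hotta, K. Takeuchi and T. Tanisaki, {\it $D$-modules,
perverse sheaves, and representation theory}, Birkh\"auser, 2008.

\bibitem{Jones} A. G. Jones, {\it Rings of differential operators on toric
varieties}, Proc. Edinburgh Math. Soc. {\bf 37} (1994), 143--160.

\bibitem{Masson} G. M\'asson, {\it Rings of differential operators and
\'etale homomorphisms}, Ph.D. thesis, MIT, 1991.

\bibitem{MR} J. C. McConnell and J. C. Robson, {\it Noncommutative
Noetherian rings}, revised edition, Amer. Math. Soc., 2001.

\bibitem{Muhasky} J. L. Muhasky, {\it The differential operator ring of an
affine curve}, Trans. Amer. Math. Soc. {\bf 307} (1988), 705--723.

\bibitem{Musson} I. M. Musson, {\it Differential operators on toric
varieties}, J. Pure Appl. Algebra {\bf 95} (1994), 303--315.

\bibitem{MV} I. M. Musson and M. Van den Bergh, {\it Invariants under tori
of rings of differential operators and related topics}, Mem. Amer. Math.
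Soc. {\bf 136} (1998), no. 650.

\bibitem{Robson} J. C. Robson, {\it Idealizers and hereditary Noetherian
prime rings}, J. Algebra {\bf 22} (1972), 45--81.

\bibitem{Rock} R. T. Rockafellar, {\it Convex analysis}, Princeton Univ.
Press, 1970.

\bibitem{Saito} M. Saito, {\it Critical modules of the ring of differential
operators of an affine semigroup algebra}, Comm. Algebra {\bf 38} (2010),
618--631.

\bibitem{ST} M. Saito and K. Takahashi, {\it Noetherian properties of rings
of differential operators of affine semigroup algebras}, Osaka J. Math.
{\bf 46} (2009), 529--556. Numbering as in arXiv:math/0701529.

\bibitem{STr} M. Saito and W. N. Traves, {\it Finite generation of rings of
differential operators of semigroup algebras}, J. Algebra {\bf 278} (2004),
76--103.

\bibitem{SS} S. P. Smith and J. T. Stafford, {\it Differential operators on
an affine curve}, Proc. London Math. Soc. (3) {\bf 56} (1988), 229--259.

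\bibitem{Stacks} The Stacks Project Authors, {\it The Stacks Project}.

\end{thebibliography}

\end{document}
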